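\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\tP}{\tilde P}
\newcommand{\br}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\QED}{\hfill Q.E.D.}

\begin{document}

\begin{center}
{\LARGE\bf Quantum noncommutative Chern--Simons-matter theories: all 1-loop functions\\[4pt] \& the commutative limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Martin, Trampeti\'c and You studied the $\theta^{\mu\nu}\to0$ limit of noncommutative $\rm U(1)\times U(1)$ ABJM theory at one loop, and left open whether supersymmetry cancels the noncommutative IR divergences of Chern--Simons-matter theories in general. We settle this at one loop for quiver theories with arbitrary ranks and levels. In the Landau gauge we give a closed formula, valid up to $O(\theta)$, for the difference between all noncommutative and ordinary 1PI functions. It contains no logarithms. With $\cN=1$ supersymmetry poles can survive. With $\cN=2$ they always cancel, and two bounded, direction-dependent terms remain. One is a redefinition of the gauge field. The other vanishes if and only if the quiver is non-chiral, and hence whenever $\cN\ge3$. In ABJ(M) theory of any ranks, every 1-loop 1PI function tends to the ordinary one with error $O(\theta)$, except the scalar-scalar-gauge vertices. Contrary to an earlier claim, these have no limit.
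\end{abstract}

\section{Introduction}

The theory of Aharony, Bergman, Jafferis and Maldacena (ABJM) \cite{ABJM} was formulated on noncommutative (NC) Moyal space by Martin, Trampeti\'c and You \cite{MTY1}. For the group $\rm U(1)_\kappa\times U(1)_{-\kappa}$ they computed, in components and in the Landau gauge, the 1-loop 1PI 2- and 3-point functions \cite{MTY1} and then the 4- and 6-point functions \cite{MTY2}. They concluded that at this order the theory flows to ordinary ABJM theory as $\theta^{\mu\nu}\to0$.

Such a limit is not automatic, because of UV/IR mixing \cite{MRS}. In four dimensions supersymmetry removes the power-like singularities \cite{MST}, and the commutative limit of $\cN=4$ Yang--Mills theory is continuous to all orders in the light-cone gauge \cite{HS}. Less is known for Chern--Simons-matter theories. Asano et al.\ \cite{Asano} analysed the power-like 1-loop singularities of U(1) models with at most $\cN=1$ supersymmetry. Bevilaqua and Lehum \cite{BL} showed that they cancel in the 2-point functions of one $\cN=2$ U(1) model. The introduction of \cite{MTY2} records as an open problem whether enough supersymmetry cancels the NC IR divergences of these theories. It also stresses that boundedness does not give a limit, since terms depending on the direction of $\theta^{\mu\nu}$ may remain.

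The purpose of this paper is to solve that problem at one loop, including the bounded terms. We treat all classically scale-invariant quiver theories with single-trace interactions. Let $\Gamma_\theta$ be the 1-loop effective action in the Landau gauge and $\Gamma_0$ that of the ordinary theory. We prove the following.
\begin{enumerate}
\item[(A)] For every such theory, $\Gamma_\theta=\Gamma_0+\Gamma_{\rm sing}+O(\theta)$, with $\Gamma_{\rm sing}$ given by (\ref{master}). It consists of terms of degree $-1$ and $0$ in $\theta$, without logarithms. Their vanishing is necessary and sufficient for a commutative limit.
\item[(B)] $\cN=1$ supersymmetry does not in general cancel the terms of degree $-1$.
\item[(C)] For every $\cN=2$ theory, $\Gamma_{\rm sing}=\Gamma_E+\Gamma_K+O(\theta)$ is bounded. The term $\Gamma_E$, eq.~(\ref{GE}), is proportional to the field equation of the gauge field. The functional $\Gamma_\theta-\Gamma_E$ has a commutative limit if and only if the quiver is non-chiral. This includes all quivers with $\cN\ge3$.
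\item[(D)] In $\rm U(N_1)_\kappa\times U(N_2)_{-\kappa}$ ABJ(M) theory \cite{ABJM,ABJ}, all 1-loop 1PI functions equal the ordinary ones up to $O(\theta)$, apart from $\langle XXA\rangle$ and $\langle XX\hat A\rangle$. These contain the term (\ref{ABJMterm}) and have no limit.
\end{enumerate}
Statement (D) extends the 4- and 6-point results of \cite{MTY2} to all ranks and gives a sharp rate. It covers the 5-point function $\langle XXXXA\rangle$ and the ghost functions, which were not treated there. It also corrects section 11 of \cite{MTY1}, and with it the overall conclusion of \cite{MTY2}. The offending term drops out of the connected matter functions of ABJ(M) theory. For chiral quivers we show that $\Gamma_K$ in general does not drop out.

Instead of listing diagrams, we write the fluctuation operator in terms of left and right Moyal multiplications, as in the heat kernel studies \cite{Gayral,Vas}. The double-trace form of the non-planar singularities is familiar from four dimensions \cite{VR,AL}. Sections 2 and 3 fix the action and the propagators. Section 4 treats the integrals, and sections 5--8 prove (A)--(D) in turn.

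\section{The quiver Chern--Simons-matter action}

\subsection{Fields and action}

We work in Euclidean $\mathbb R^3$. All products of fields are Moyal products, with $e^{ipx}\star e^{iqx}=e^{-\frac i2p\theta q}e^{i(p+q)x}$, and $\tP^\mu=\theta^{\mu\nu}P_\nu$. Each node $a$ of the quiver has a rank $N_a$. It is either gauged, with an anti-Hermitian field $A_a$ and level $k_a\neq0$, or a flavour node, with $A_a=0$. An arrow $a\to b$ carries a complex $N_a\times N_b$ matrix of scalars $X$ or of fermions. Hermitian adjoint scalars $\phi_r$ and Majorana adjoint fermions are also allowed.

Let $\fg$ be the Lie algebra of gauge parameters $u=(u_a)$, acting by $uX=u_aX-Xu_b$. We collect the scalars into a real vector $\phi$ and the fermions into a Majorana vector $\psi$. The invariant bilinear forms are
\begin{equation}
\langle u,v\rangle=-\sum_a\frac{k_a}{2\pi}\int\tr u_av_a,\qquad
\phi\cdot\phi'=\int\Big[\sum_X\tr(X^\dagger X'+X'^\dagger X)+\sum_r\tr\phi_r\phi_r'\Big],
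\end{equation}
and similarly for fermions. A superscript $t$ denotes transposition with respect to them. With $D_\mu=\partial_\mu+A_\mu$, the action is
\begin{equation}\label{action}
S=\tfrac i2\epsilon_{\mu\nu\rho}\big\langle A_\mu,\partial_\nu A_\rho+\tfrac13[A_\nu,A_\rho]\big\rangle+\tfrac12D_\mu\phi\cdot D_\mu\phi+V(\phi)+\tfrac12\bar\psi\cdot\big(\slashed D+M(\phi)\big)\psi .
\end{equation}
Here $V$ is sextic and the symmetric operator $M$ is quadratic in $\phi$. Both terms are gauge invariant and single-trace. We use $\gamma_\mu\gamma_\nu=\delta_{\mu\nu}+i\epsilon_{\mu\nu\rho}\gamma_\rho$ and $\bar\psi\chi=\psi^\alpha\chi_\alpha$, so that $\bar\psi\chi=\bar\chi\psi$ and $\bar\psi\gamma_\mu\chi=-\bar\chi\gamma_\mu\psi$. A bar on a spinor-valued operator means transposition together with raising of the spinor index.

For a matter field $y$, let $\Phi_y$ be the map $u\mapsto uy$ defined on $\fg$. We put
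\begin{equation}
\Phi=\Phi_\phi,\qquad\Psi=\Phi_\psi,\qquad\Omega=\Phi^t\Phi .
\end{equation}
Invariance of the forms gives
\begin{equation}\label{ids}
\Phi_y^tz=-\Phi_z^ty,\qquad
\Phi_y^t\Phi_z-\Phi_z^t\Phi_y=-\ad(\Phi_y^tz),\qquad
u\,\Phi_y=\Phi_y\,\ad u+\Phi_{uy}.
\end{equation}
For example, the second identity is $vy\cdot uz-vz\cdot uy=-[u,v]y\cdot z=-\langle v,[\Phi_y^tz,u]\rangle$.

The variation of $S$ with respect to the gauge field is $\langle\delta A_\lambda,E_\lambda\rangle$, where
\begin{equation}\label{EOM}
\begin{gathered}
E_\lambda=iF_\lambda+j_\lambda,\qquad F_\lambda=\epsilon_{\lambda\mu\nu}(\partial_\mu A_\nu+A_\mu A_\nu),\qquad j=j^\phi+j^\psi,\\
j^\phi_\lambda=\Phi^tD_\lambda\phi,\qquad\langle u,j^\psi_\lambda\rangle=\tfrac12\bar\psi\cdot\gamma_\lambda u\psi .
\end{gathered}
\end{equation}
Since $\langle v,\bar\Psi\gamma_\lambda\Psi u\rangle=-\frac12\bar\psi\cdot\gamma_\lambda[v,u]\psi$, we also have
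\begin{equation}\label{jpsi}
\bar\Psi\gamma_\lambda\Psi=\ad j^\psi_\lambda .
\end{equation}

\subsection{Supersymmetric theories}

We use the standard component actions, in the Wess--Zumino gauge with auxiliary fields eliminated \cite{GY,GW}. In an $\cN=1$ theory $\phi$ and $\psi$ lie in the same space. For a quartic single-trace superpotential $W$ with gradient $W'$ and Hessian $W''$,
\begin{equation}\label{N1}
V=\tfrac12W'\cdot W',\qquad M=W''+\Phi\Phi^t .
\end{equation}
In our conventions the supersymmetry is $\delta\phi=\bar\varepsilon\psi$, $\delta\psi=(\slashed D\phi-W')\varepsilon$, $\delta A_\mu=\bar\varepsilon\gamma_\mu\Phi^t\psi$. The sign of $\Phi\Phi^t$ in (\ref{N1}) is fixed by the cancellation of the terms $\bar\varepsilon\gamma_\mu\psi\cdot\Phi\Phi^tD_\mu\phi$ in $\delta S$.

In an $\cN=2$ theory all matter sits on arrows, which may be loops. There is a complex structure $J$, equal to $i$ on each $X$ and $-i$ on each $X^\dagger$, and
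\begin{equation}\label{N2}
W=\tfrac12\langle\sigma,\sigma\rangle+{\rm Re}\,\mathcal W,\qquad\langle u,\sigma\rangle=\tfrac12\phi\cdot Ju\phi ,
\end{equation}
with $\mathcal W$ holomorphic and gauge invariant. It follows that
\begin{equation}\label{Wpp}
W''=-J\Phi\Phi^tJ+J\sigma+({\rm Re}\,\mathcal W)'',
\end{equation}
and the last term anticommutes with $J$. If there are $m_{ab}$ arrows from $a$ to $b$, we set
\begin{equation}
K_{ab}=m_{ab}-m_{ba}\qquad(a,b\ \text{gauged}),
\end{equation}
and call the quiver \emph{non-chiral} when $K=0$. Theories with $\cN\ge3$ are built from hypermultiplets, that is, from pairs of opposite arrows \cite{GY}. They are therefore non-chiral.

\section{Propagators and vertices from the action}

Let $\fa_\mu$, $x$, $\chi$ be the fluctuations of $A_\mu$, $\phi$, $\psi$, with $\partial_\mu\fa_\mu=0$. Put
\begin{equation}
\ell_\mu=-i\partial_\mu,\qquad\cA_\mu=-iA_\mu,\qquad\Pi_\mu=\ell_\mu+\cA_\mu,\qquad(v_\times)_{\mu\rho}=\epsilon_{\mu\nu\rho}v_\nu .
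\end{equation}
The quadratic part of the action, with the ghosts included, is
\begin{align}
S^{(2)}={}&\tfrac12\langle\fa,(-\Pi_\times+\Omega)\fa\rangle+\langle\bar c,\partial_\mu D_\mu c\rangle+\tfrac12x\cdot(\Pi^2+U)x+\tfrac12\bar\chi\cdot(i\slashed\Pi+M)\chi\nonumber\\
&-x\cdot B_\mu\fa_\mu+\bar\chi\cdot\gamma_\mu\Psi\fa_\mu+\bar\chi\cdot Yx .\label{S2}
\end{align}
Here $U$ is the Hessian of $V+\frac12\bar\psi\cdot M\psi$ with respect to $\phi$, and
\begin{equation}
Yx=(\delta_xM)\psi,\qquad B_\mu=2D_\mu\Phi+\Phi\,\ad A_\mu ,
\end{equation}
where $\delta_x$ is the derivative with respect to $\phi$ along $x$. The vertex $B_\mu$ comes from $D_\mu x\cdot\Phi\fa_\mu+D_\mu\phi\cdot\fa_\mu x$ after one integration by parts. The gauge, scalar and fermion propagators are
\begin{equation}
G=\ell_\times/\ell^2,\qquad1/\ell^2,\qquad-i\slashed\ell/\ell^2 .
\end{equation}
As in \cite{MTY1,MTY2} we use dimensional regularization. No 1-loop integral will have a pole, so the $\epsilon$- and $\gamma$-algebra can be done in three dimensions.

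\section{Non-planar integrals and their $\theta^{\mu\nu}\to0$ limits}

Throughout, the external momenta range over a compact set of non-exceptional configurations, meaning that no proper partial sum vanishes. The symbol $O(\theta)$ denotes a term bounded by $C|\theta|$ uniformly on that set, for $|\theta|\le1$.

\subsection{Types of integrals}

Treat each complex field and its conjugate as independent components. Every vertex in (\ref{S2}) is then built from $\ell$, constant matrices and operators $L(O_1)R(O_2):x\mapsto O_1\star x\star O_2$, where $O_1,O_2$ are polynomials in the background fields. Since $e^{iPx}\star e^{i\ell x}\star e^{-iPx}=e^{i\ell\tP}e^{i\ell x}$,
\begin{equation}\label{LR}
\Tr\,g(\ell)L(O_1)R(O_2)=\int_P\hat g(\tP)\,\tr O_1(P)\,\tr O_2(-P),\qquad\hat g(\tP)=\int_\ell e^{i\ell\tP}g(\ell),
\end{equation}
where $\int_P=\int d^3P/(2\pi)^3$. For homogeneous $g$ one has $\hat g(0)=0$. In particular (\ref{LR}) vanishes for planar terms, those with $O_1=1$ or $O_2=1$. For $\tP\neq0$ we need
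\begin{equation}\label{FT}
\widehat{\ell^{-2}}=\frac1{4\pi|\tP|},\qquad\hat h_\lambda=\frac{i\,n_\lambda}{8\pi},\qquad\text{where}\quad h_\lambda=\frac{\ell_\lambda}{\ell^4},\quad n_\lambda=\frac{\tP_\lambda}{|\tP|}.
\end{equation}
The second formula follows from the first and $h_\lambda=-\frac12\partial\ell^{-2}/\partial\ell_\lambda$. We put $n=0$ when $\tP=0$. Note that $n\cdot P=0$.

A 1-loop diagram is the trace of a \emph{word}, a product of vertices and propagators. Its \emph{degree} is the total power of $\ell$. Moving the functions of $\ell$ to the left shifts their arguments by external momenta. So each diagram is a finite sum of terms
\begin{equation}\label{term}
e^{i\varphi}\int_\ell e^{i\ell\tP}f(\ell).
\end{equation}
Here $\varphi$ is a linear combination of the $p_i\theta p_j$, and $P$ is a partial sum of external momenta. The function $f$ is rational and independent of $\theta$, with denominator $\prod_i(\ell+q_i)^2$ and distinct $q_i$. It is locally integrable. Setting $\theta=0$ in (\ref{term}) gives the ordinary theory.

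A word of degree $-1$ has a single vertex. If that vertex is a gauge field, the word belongs to a 1-point function and is scaleless. Otherwise it vanishes, because $G$ and $\slashed\ell$ are traceless. Hence at large $\ell$
\begin{equation}
f=f_2+f_3+f_4+O(|\ell|^{-5}),
\end{equation}
where $f_m$ is a homogeneous polynomial divided by a power of $\ell^2$. It has degree $-m$ and parity $(-1)^m$.

\subsection{Subtraction of the singular part}

Let $f_{\rm reg}=f-f_2-f_3$, with the odd function $f_3$ taken as a principal value at $\ell=0$. Both $f_2$ and $f_3$ are scaleless, and $f_3$ has zero angular average. So the ordinary regularized integral has no pole and equals $\int_\ell f_{\rm reg}$.

Take $\rho>1+2\max|q_i|$. In $|\ell|<\rho$ we use $|e^{i\ell\tP}-1|\le|\ell||\tP|$. Outside this ball the even function $f_4$ pairs only with $\cos\ell\tP-1$. Therefore
\begin{equation}
\Big|\int_\ell(e^{i\ell\tP}-1)f_{\rm reg}\Big|\le|\tP|\!\int_{|\ell|<\rho}\!|\ell||f_{\rm reg}|+C\!\int_{|\ell|>\rho}\!\Big(\frac{1-\cos\ell\tP}{\ell^4}+\frac{|\tP|}{\ell^4}\Big)\le C'|\tP| .
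\end{equation}
In the last step we used that $\int_\ell(1-\cos\ell\tP)/\ell^4$ converges and, by scaling, is proportional to $|\tP|$. Thus
\begin{equation}\label{split}
e^{i\varphi}\int_\ell e^{i\ell\tP}f=\int_\ell f_{\rm reg}+e^{i\varphi}\big[\hat f_2(\tP)+\hat f_3(\tP)\big]+O(\theta).
\end{equation}
We call the second term the \emph{singular part}. The function $\hat f_2$ is even and homogeneous of degree $-1$, while $\hat f_3$ is odd and of degree $0$. Both are smooth for $\tP\neq0$.

\subsection{Rules for singular parts}

From now on $\Tr$ denotes the singular part of the trace, and $\simeq$ denotes equality up to $O(\theta)$. A shift $\ell\to\ell+q$ replaces $\hat f_2+\hat f_3$ by $e^{iq\tP}[(1-iq\tP)\hat f_2+\hat f_3]$, which is a change of $O(|\tP|)$. So $\Tr$ is cyclic up to $O(\theta)$, with the usual signs for odd operators. We obtain the following rules, in which $\cO,\cO_1,\cO_2$ contain no $\ell$.
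\begin{enumerate}
\item[(i)] Words of degree $\le-4$ are dropped. In a word of degree $-3$, functions of $\ell$ commute with all other factors. Moreover $\Tr\,h_\lambda D_\mu\cO\simeq0$, by momentum conservation and cyclicity.
\item[(ii)] A word may be transposed, with $\ell^t=-\ell$. In particular $\Tr\,h_\lambda\cO\simeq-\Tr\,h_\lambda\cO^t$.
\item[(iii)] We have $\Pi^{-2}=\ell^{-2}-2h_\lambda\cA_\lambda+\dots$ and $[\Pi^{-2},\cO]=2ih_\lambda D_\lambda\cO+\dots$, up to degree $-4$. Hence
\[
\Tr\,\Pi^{-2}\cO_1\cO_2\simeq\Tr\,\cO_1\Pi^{-2}\cO_2+2i\,\Tr\,h_\lambda(D_\lambda\cO_1)\cO_2 .
\]
\item[(iv)] $\Tr\,\Pi_\lambda\Pi^{-2}\cO_1\Pi_\lambda\Pi^{-2}\cO_2\simeq\frac12\Tr\,\Pi^{-2}\cO_1\cO_2+\frac12\Tr\,\cO_1\Pi^{-2}\cO_2$. At $\cA=0$ this follows from $2\ell_1\ell_2=\ell_1^2+\ell_2^2-(\ell_1-\ell_2)^2$. On both sides, an insertion of $\cA$ on either line gives $-h_\lambda\cA_\lambda$.
\item[(v)] $\Tr\,h_\lambda\Phi_y^t\Phi_z\simeq0$. By (ii) only the antisymmetric part contributes. By (\ref{ids}) this part has the form $\ad u=L(u)-R(u)$, which is planar.
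\end{enumerate}

\section{Singular part of the 1-loop functions}

We write $\Tr_s$, $\Tr_f$, $\Tr_g$ for traces over the scalars, the fermions and $\fg$, with spinor and vector indices already summed. Logarithms are expanded about the free operator.

\subsection{Scalar and fermion loop contributions}

The scalar loop gives
\begin{equation}\label{scal}
\tfrac12\Tr_s\log(\Pi^2+U)\simeq\tfrac12\Tr_s\log\Pi^2+\tfrac12\Tr_s\Pi^{-2}U .
\end{equation}
For the fermions, $\slashed\Pi^2=\Pi^2-i\gamma_\lambda F_\lambda$. The term of first order in $F$ is traceless and the next has degree $-4$, so $-\frac12\Tr\log i\slashed\Pi\simeq-\frac12\Tr_f\log\Pi^2$. Next we expand in $M$, using
\[
(i\slashed\Pi)^{-1}=-i\slashed\Pi\,\Pi^{-2}+\slashed\ell\,\gamma_\lambda F_\lambda/\ell^4+\dots
\]
The spinor trace of this operator is $2h_\lambda F_\lambda$, which gives the term linear in $M$. Rule (iv) gives the quadratic term. The cubic term is proportional to $\tr\slashed\ell^3=0$. Thus
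\begin{equation}\label{ferm}
-\tfrac12\Tr\log(i\slashed\Pi+M)\simeq-\tfrac12\Tr_f\log\Pi^2-\Tr_fh_\lambda F_\lambda M-\tfrac12\Tr_f\Pi^{-2}M^2 .
\end{equation}

\subsection{Gauge and ghost loop contributions}

Here $A$ acts in the adjoint representation, and we must expand
\begin{equation}
\tfrac12\Tr\log\big(1+G(\Omega-\cA_\times)\big)-\Tr_g\log(1+\ell^{-2}\ell_\mu\cA_\mu).
\end{equation}
The identity $u_\times v_\times=vu^T-u\cdot v$ gives
\begin{equation}
\begin{gathered}
\tr u_\times v_\times=-2u\cdot v,\qquad\tr u_\times v_\times w_\times=-\epsilon_{\lambda\mu\nu}u_\lambda v_\mu w_\nu,\\
\tr u_\times v_\times w_\times z_\times=(u\cdot v)(w\cdot z)+(u\cdot z)(v\cdot w).
\end{gathered}
\end{equation}
The first order vanishes. At second order there are three kinds of terms.
\begin{itemize}
\item The gauge loop with two $\cA$'s is $-\frac14\Tr_g[(\ell^{-2}\ell_\mu\cA_\mu)^2+(\cA_\mu\ell_\mu\ell^{-2})^2]$. By (ii) it cancels the ghost loop.
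\item The loop with two $\Omega$'s is $\frac12\Tr_g\ell_\lambda\ell^{-2}\Omega\,\ell_\lambda\ell^{-2}\Omega\simeq\frac12\Tr_g\ell^{-2}\Omega^2$.
\item The mixed term is $-\frac12\epsilon_{\lambda\mu\nu}\Tr_g\ell_\lambda\ell^{-2}\Omega\,\ell^{-2}\ell_\mu\cA_\nu$. Since $\ell_\mu\cA_\nu=\cA_\nu\ell_\mu-\partial_\mu A_\nu$, it equals $\frac12\epsilon_{\lambda\mu\nu}\Tr_gh_\lambda\partial_\mu A_\nu\,\Omega$.
\end{itemize}
At third order $\ell$ is a number, by (i). On the plane orthogonal to it,
\begin{equation}\label{GAG}
G^2=-\ell^{-2},\qquad\tr G=0,\qquad G\cA_\times G=-\ell^{-2}(\ell\cdot\cA)\,G .
\end{equation}
The gauge loop is therefore $\frac16\Tr(\ell\cdot\cA/\ell^2+\Omega G)^3$, traced over that plane. Its $\cA^3$ term cancels the ghost loop. The remainder is $-\Tr_gh_\lambda\cA_\lambda\Omega^2$, which completes $\ell^{-2}$ to $\Pi^{-2}$ in the $\Omega^2$ term. In total,
\begin{equation}\label{gauge}
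\Gamma_{\rm gauge+ghost}\simeq\tfrac12\Tr_g\Pi^{-2}\Omega^2+\tfrac12\epsilon_{\lambda\mu\nu}\Tr_gh_\lambda\partial_\mu A_\nu\,\Omega .
\end{equation}

\subsection{Mixed loop contributions}

A word with three or more vertices from the second line of (\ref{S2}) has degree at most $-4$. So each of these vertices is needed only at second order.

The gauge--scalar loop is $-\frac12\Tr\,\ell^{-2}B_\mu G_{\mu\rho}B_\rho^t\simeq-\frac12\epsilon_{\lambda\mu\nu}\Tr_gh_\lambda B_\mu^tB_\nu$, where $B_\mu^t=2D_\mu\Phi^t-A_\mu\Phi^t$. Under $\epsilon_{\lambda\mu\nu}\Tr_gh_\lambda$, rule (i) gives
\begin{align*}
B_\mu^tB_\nu&\simeq4D_\mu\Phi^tD_\nu\Phi+2A_\nu D_\mu\Omega+A_\mu A_\nu\Omega\\
&\simeq4D_\mu\Phi^tD_\nu\Phi-(2\partial_\mu A_\nu+3A_\mu A_\nu)\Omega .
\end{align*}
Also $\epsilon_{\lambda\mu\nu}D_\mu D_\nu\Phi=F_\lambda\Phi-\Phi\,\ad F_\lambda$. After one more integration by parts,
\begin{equation}\label{ax}
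\Gamma_{\fa x}\simeq2\Tr_sh_\lambda F_\lambda\Phi\Phi^t-2\Tr_gh_\lambda\ad F_\lambda\,\Omega+\epsilon_{\lambda\mu\nu}\Tr_gh_\lambda\big(\partial_\mu A_\nu+\tfrac32A_\mu A_\nu\big)\Omega .
\end{equation}
The last terms of (\ref{gauge}) and (\ref{ax}) add up to $\frac32\Tr_gh_\lambda\ad F_\lambda\,\Omega$.

Integrating out $\chi$ adds $-\bar YS_FY$ to the scalar operator and $\bar\Psi\gamma_\mu S_F\gamma_\nu\Psi$ to the gauge operator. Here $S_F=-i\slashed\Pi\,\Pi^{-2}+M/\ell^2+\dots$ The first addition gives
\begin{equation}\label{xchi}
\Gamma_{x\chi}\simeq\tfrac i2\Tr_sh_\lambda\bar Y\gamma_\lambda Y .
\end{equation}
The second gives $\frac12\Tr_g\mathcal G_{\nu\mu}\bar\Psi\gamma_\mu S_F\gamma_\nu\Psi$. By (\ref{GAG}) the dressed gauge propagator is
\[
\mathcal G=\Big(1-\frac{\ell\cdot\cA}{\ell^2}\Big)G+\frac{\Omega P^\perp}{\ell^2}+\dots,\qquad P^\perp_{\mu\nu}=\delta_{\mu\nu}-\frac{\ell_\mu\ell_\nu}{\ell^2}.
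\]
We use $\epsilon_{\nu\lambda\mu}\gamma_\mu\gamma_\sigma\gamma_\nu=-2i\delta_{\lambda\sigma}$, $\epsilon_{\nu\lambda\mu}\gamma_\mu\gamma_\nu=2i\gamma_\lambda$ and $P^\perp_{\nu\mu}\gamma_\mu\slashed\ell\gamma_\nu=-2\slashed\ell$. After contraction with $\ell_\lambda$, the factor $(1-\ell\cdot\cA/\ell^2)\ell_\lambda/\ell^2$ agrees with $\Pi_\lambda\Pi^{-2}$ to first order in $\cA$. Hence
\begin{equation}\label{achi}
\Gamma_{\fa\chi}\simeq-\Tr_g\Pi_\lambda\Pi^{-2}\bar\Psi\,\Pi_\lambda\Pi^{-2}\Psi+i\,\Tr_gh_\lambda\big(\Omega\bar\Psi\gamma_\lambda\Psi+\bar\Psi\gamma_\lambda M\Psi\big).
\end{equation}

\subsection{Functions with external ghosts}

In a 1-loop 1PI diagram, the vertex of an external ghost or antighost has an internal gauge line. That line is transverse, so the derivative at the vertex can be put on the external field. The ghost 2-point function then has degree $-3$, and all other ghost functions have degree at most $-4$. The only singular part is proportional to $\epsilon_{\lambda\mu\nu}n_\lambda P_\mu P_\nu\,\tr\bar c(P)\,\tr c(-P)=0$.

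\subsection{The sum and its $\theta^{\mu\nu}\to0$ limit}

Add (\ref{scal}), (\ref{ferm}) and (\ref{gauge})--(\ref{achi}), and apply (iv) to (\ref{achi}). By (\ref{split}) we obtain $\Gamma_\theta=\Gamma_0+\Gamma_{\rm sing}+O(\theta)$, with
\begin{align}
\Gamma_{\rm sing}={}&\tfrac12(\Tr_s-\Tr_f)\log\Pi^2+\tfrac12\Tr_s\Pi^{-2}U-\tfrac12\Tr_f\Pi^{-2}M^2+\tfrac12\Tr_g\Pi^{-2}\Omega^2\nonumber\\
&-\tfrac12\Tr_g\big(\Pi^{-2}\bar\Psi\Psi+\bar\Psi\Pi^{-2}\Psi\big)+\Tr_sh_\lambda\big(2F_\lambda\Phi\Phi^t+\tfrac i2\bar Y\gamma_\lambda Y\big)-\Tr_fh_\lambda F_\lambda M\nonumber\\
&+\Tr_gh_\lambda\big(-\tfrac12\ad F_\lambda\,\Omega+i\,\Omega\bar\Psi\gamma_\lambda\Psi+i\bar\Psi\gamma_\lambda M\Psi\big).\label{master}
\end{align}
For any given quiver these traces are evaluated with (\ref{LR}).

Now fix the momenta and replace $\theta$ by $\tau\theta$. By (\ref{split}), each 1PI function has the form
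\begin{equation}
\Gamma_{\tau\theta}=\frac{\Gamma^{(-1)}}{|\tau|}+{\rm sgn}(\tau)\,\Gamma^{(0)}+\Gamma_0+O(\tau),\qquad
\Gamma^{(-1)}=\sum\hat f_2,\quad\Gamma^{(0)}=\sum(\hat f_3+i\varphi\hat f_2).
\end{equation}
The limit $\tau\to0$ exists if and only if $\Gamma^{(-1)}=\Gamma^{(0)}=0$, and it is then the ordinary function. This proves (A). \QED

\section{$\cN=1$ theories}

We insert (\ref{N1}) into (\ref{master}). The logarithms cancel. Define
\begin{equation}
Z=W''-\Phi\Phi^t,\qquad w=W',\qquad\eta=\Phi^t\psi,\qquad\delta_\psi^2=\delta_{\psi^\alpha}\delta_{\psi_\alpha}.
\end{equation}
The Yukawa term $\frac12\bar\psi\cdot\Phi\Phi^t\psi$ has Hessian $\Psi^\alpha\Psi_\alpha^t=\frac12\delta_\psi^2(\Phi\Phi^t)$. Therefore
\begin{equation}
U=(W'')^2+\delta_wW''+\tfrac12\delta_\psi^2(W''+\Phi\Phi^t).
\end{equation}
Gauge invariance of $W$ gives the first of the following identities, and its derivative along $\psi$ gives the second:
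\begin{equation}\label{Winv}
W''\Phi=\Phi_w,\qquad T\Phi=\Phi_{W''\psi}-W''\Psi,\qquad\text{where}\quad T=\delta_\psi W''.
\end{equation}

\subsection{Bosonic terms}

By (\ref{Winv}), $M^2=(W'')^2+\delta_w(\Phi\Phi^t)+(\Phi\Phi^t)^2$. Rule (iii) gives
\[
\Tr_s\Pi^{-2}(\Phi\Phi^t)^2\simeq\Tr_g\Pi^{-2}\Omega^2+2i\,\Tr_gh_\lambda\Omega\,\Phi^tD_\lambda\Phi .
\]
By (\ref{ids}), $\Phi^tD_\lambda\Phi=\frac12D_\lambda\Omega-\frac12\ad j^\phi_\lambda$, and $\Omega D_\lambda\Omega$ is a total derivative under the trace. Together with the terms containing $F$, the bosonic part of (\ref{master}) becomes
\begin{equation}\label{bos}
\tfrac12\Tr_s\Pi^{-2}\delta_wZ-\Tr_sh_\lambda F_\lambda Z+\tfrac i2\Tr_gh_\lambda\ad(iF_\lambda+j_\lambda^\phi)\,\Omega .
\end{equation}

\subsection{Terms with two fermions}

Rules (iii) and (v) give $\Tr_g\Pi^{-2}\bar\Psi\Psi\simeq\Tr_g\bar\Psi\Pi^{-2}\Psi\simeq\frac12\Tr_s\Pi^{-2}\delta_\psi^2(\Phi\Phi^t)$. Combining this with the fermionic part of $U$, the terms without scalars are
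\begin{equation}\label{ff}
\tfrac14\Tr_s\Pi^{-2}\delta_\psi^2Z .
\end{equation}

For the terms with two scalars, write $\br{\cO_1}{\cO_2}=\Tr\,h_\lambda\cO_1^\alpha(\gamma_\lambda)_\alpha{}^\beta\cO_{2\beta}$ for odd spinor-valued operators. Rules (i) and (ii) give
\begin{equation}\label{brs}
\br{\cO_1}{\cO_2}\simeq-\br{\cO_2}{\cO_1}\simeq\br{\cO_2^t}{\cO_1^t}.
\end{equation}
The terms in question are
\begin{equation}\label{ffss0}
\tfrac i2\br{Y^t}{Y}+i\br{\Omega\Psi^t}{\Psi}+i\br{\Psi^t}{W''\Psi}+i\br{\Psi^t\Phi}{\Phi^t\Psi}.
\end{equation}
With $Q=\Phi\Psi^t$, the first identity in (\ref{ids}) gives $Y=T+\eta-Q$ and $Y^t=T-\eta-Q^t$. By (\ref{brs}),
\begin{equation}
\tfrac12\br{Y^t}{Y}\simeq\br T\eta-\br TQ+\br\eta Q-\tfrac12\br{\Omega\Psi^t}{\Psi}.
\end{equation}
Two of these brackets simplify. From (\ref{Winv}) and (v),
\[
\br TQ\simeq-\br{\Psi^t}{T\Phi}\simeq\br{\Psi^t}{W''\Psi}.
\]
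From (\ref{ids}) we have $\eta\Phi=\Phi\,\ad\eta+\Phi_{\eta\phi}$ and $\ad\eta=\Psi^t\Phi-\Phi^t\Psi$. So (v) and (\ref{brs}) give
\[
\br\eta Q\simeq-\br{\Psi^t\Phi}{\ad\eta}\simeq\br{\Psi^t\Phi}{\Phi^t\Psi}.
\]
Hence (\ref{ffss0}) equals $i\br T\eta+2i\br\eta Q+\frac i2\br{\Omega\Psi^t}{\Psi}$. Using $\delta_\psi Z=T-Q-Q^t$ and (\ref{jpsi}), this is
\begin{equation}\label{ffss}
i\br{\delta_\psi Z}{\eta}+\tfrac i2\Tr_gh_\lambda\ad j^\psi_\lambda\,\Omega .
\end{equation}

\subsection{The sum and its $\theta^{\mu\nu}\to0$ limit}

Adding (\ref{bos}), (\ref{ff}) and (\ref{ffss}), we find $\Gamma_{\rm sing}\simeq\Gamma_E+\Gamma_Z$, with
\begin{align}
\Gamma_E&=\tfrac i2\Tr_gh_\lambda\ad E_\lambda\,\Omega,\\
\Gamma_Z&=\tfrac12\Tr_s\Pi^{-2}\big(\delta_wZ+\tfrac12\delta_\psi^2Z\big)-\Tr_sh_\lambda F_\lambda Z+i\br{\delta_\psi Z}{\eta}.\label{GZ}
\end{align}

To evaluate $\Gamma_E$ we need the diagonal blocks of $\Omega$. They follow from $\langle u,\Omega u\rangle=u\phi\cdot u\phi$:
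\begin{equation}
\begin{gathered}
\Omega_{aa}=\frac{2\pi}{k_a}\Big[L(H_a)+R(H_a)-2\sum_rL(\phi_r)R(\phi_r)\Big],\\
H_a=\sum_{a\to b}XX^\dagger+\sum_{b\to a}X^\dagger X+\sum_r\phi_r^2 .
\end{gathered}
\end{equation}
Here the first two sums run over arrows with $b\neq a$, and $r$ runs over the Hermitian components of the adjoint scalars at $a$. By (\ref{LR}) and (\ref{FT}),
\begin{equation}\label{GE}
\Gamma_E\simeq-\sum_a\frac1{4k_a}\int_Pn_\lambda\Big[\tr E_{a\lambda}(P)\,\tr H_a(-P)-2\sum_r\tr(E_{a\lambda}\phi_r)(P)\,\tr\phi_r(-P)\Big].
\end{equation}
This is bounded and linear in $E$. It is thus the first-order variation $\langle\xi_\lambda,E_\lambda\rangle$ of the classical action under a nonlocal redefinition $A\to A+\xi$. In the absence of adjoint matter,
\begin{equation}\label{xi}
\xi_{a\lambda}(P)=-\frac{\pi}{2k_a^2}\,n_\lambda\,\tr H_a(P)\,\mathbf 1 ,
\end{equation}
which is transverse and so respects the Landau gauge.

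The term $\Gamma_Z$ need not be bounded. Take one node, one Hermitian adjoint multiplet, and $W=\frac g4\int\tr\phi^4$. Then $\Phi\Phi^t=\frac{2\pi}k(L(\phi)-R(\phi))^2$, and the non-planar part of $Z$ is $(g+4\pi/k)L(\phi)R(\phi)$. The fermion 2-point function therefore contains
\begin{equation}
\frac1{8\pi}\Big(g+\frac{4\pi}k\Big)\int_P\frac{\tr\bar\psi(P)\,\tr\psi(-P)}{|\tP|}.
\end{equation}
This is a pole unless $g=-4\pi/k$, which proves (B). Singularities of this kind were seen in superfield gauges in \cite{Asano}. \QED

\section{$\cN=2$ theories}

\subsection{1PI functions}

By (\ref{Wpp}),
\[
Z=J\sigma-(\Phi\Phi^t+J\Phi\Phi^tJ)+({\rm Re}\,\mathcal W)'' .
\]
Both $\Phi\Phi^t+J\Phi\Phi^tJ$ and $({\rm Re}\,\mathcal W)''$ anticommute with $J$, and so do their derivatives along $w$ and $\psi$. The other factors in (\ref{GZ}), namely $\Pi^{-2}$, $F$ and $\eta$, commute with $J$. An operator that anticommutes with $J$ is traceless, so we may replace $Z$ by $J\sigma$.

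Introduce the elements $\mathcal D=\delta_w\sigma+\frac12\delta_\psi^2\sigma$ and $\eta'=\delta_\psi\sigma$ of $\fg$. The term $\Tr_s\ell^{-2}J\mathcal D$ is planar and vanishes. Thus \emph{all poles cancel}, and
\begin{equation}
\Gamma_Z\simeq\Tr_sh_\lambda J\big(iA_\lambda\mathcal D-F_\lambda\sigma+i\bar\eta'\gamma_\lambda\eta\big).
\end{equation}
On an arrow $a\to b$ we have $J=i$, and the non-planar part of a product $uv$ of elements of $\fg$ is $-L(u_a)R(v_b)-R(u_b)L(v_a)$. The conjugate field contributes equally. Since $n$ is odd in $P$,
\begin{equation}
\Tr_sh_\lambda Juv\simeq\frac1{4\pi}\sum_{a,b}K_{ab}\int_Pn_\lambda\,\tr u_a(P)\,\tr v_b(-P).
\end{equation}
We conclude that
\begin{equation}\label{main}
\Gamma_\theta=\Gamma_0+\Gamma_E+\Gamma_K+O(\theta),
\end{equation}
where
\begin{align}
\Gamma_K=\frac1{4\pi}\sum_{a,b}K_{ab}\int_Pn_\lambda\Big[&\,i\,\tr A_{a\lambda}(P)\,\tr\mathcal D_b(-P)-\tr F_{a\lambda}(P)\,\tr\sigma_b(-P)\nonumber\\
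&+i\,\tr\bar\eta'_a(P)\,\gamma_\lambda\,\tr\eta_b(-P)\Big].\label{GK}
\end{align}
All terms of (\ref{main}) are bounded, both as $\theta\to0$ and as $\tP\to0$ at non-exceptional momenta. If $K=0$, then $\Gamma_\theta-\Gamma_E=\Gamma_0+O(\theta)$.

For the converse, attach to each arrow $e:a\to b$ the vector $v^e_c=(\delta_{ca}-\delta_{cb})/k_c$, indexed by the gauged nodes. From (\ref{N2}) and (\ref{EOM}),
\begin{equation}\label{traces}
\begin{gathered}
\tr\sigma_c\simeq-2\pi i\sum_ev^e_c\rho^e,\qquad\tr j^\phi_{c\lambda}\simeq2\pi\sum_ev_c^eI^e_\lambda,\\
\rho^e=\tr X_e^\dagger X_e,\qquad I_\lambda^e=\tr(X_e^\dagger D_\lambda X_e-D_\lambda X_e^\dagger\,X_e).
\end{gathered}
\end{equation}
Suppose $K_{ab}\neq0$. Exchanging $a$ and $b$ if necessary, there is an arrow $e:a\to b$. Through $\mathcal D$, the functional $\Gamma_K$ contains
\begin{equation}
-\frac{K_{ab}}{2k_b}\int_Pn_\lambda\,\tr A_{a\lambda}(P)\,\tr(\bar\psi_e\psi_e)(-P).
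\end{equation}
Every term of $\Gamma_E$ contains scalars, so nothing cancels this. It is nonzero and odd in $\theta$. The vertex $\langle A_a\bar\psi_e\psi_e\rangle$ therefore has no limit, and (C) is proved. \QED

\subsection{Connected matter functions}

Assume that there is no adjoint matter, and let $\mathcal V$ be the span of the $v^e$. We show that \emph{the 1-loop connected functions of the matter fields all have a commutative limit if and only if the form $K(v,v')=\sum K_{ab}v_av'_b$ vanishes on $\mathcal V$.}

These functions are generated by $\Gamma_\theta$, evaluated on the perturbative solution of the gauge-fixed classical equations with matter sources. That solution is smooth in $\theta$. On it, $E_\lambda$ is the gradient of the multiplier field that imposes the Landau gauge. Since $n\cdot P=0$, eq.~(\ref{GE}) gives $\Gamma_E\simeq0$.

Each of $\sigma,\eta,\eta',\mathcal D,j$ is a sum of terms $\Phi_y^tz$. Pair such a term with gauge parameters $u_a=i\alpha_a(x)\mathbf 1$. These act on an arrow $a\to b$ as $i(\alpha_a-\alpha_b)+O(\theta)$. It follows that the vector of traces $(\tr(\Phi_y^tz)_a)_a$ lies in $\mathcal V$ up to $O(\theta)$. The field equation makes $\tr F_a$ the transverse part of $i\,\tr j_a$, and $\tr F_{a\lambda}\simeq\epsilon_{\lambda\mu\nu}\partial_\mu\tr A_{a\nu}$ with $A$ transverse. So the vectors $\tr F$ and $\tr A$ lie in $\mathcal V$ as well, up to $O(\theta)$. If $K$ vanishes on $\mathcal V$, then $\Gamma_K\simeq0$.

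Otherwise $K(v^e,v^{e'})\neq0$ for some pair of arrows. By (\ref{traces}), the part of $\Gamma_K$ of fourth order in the scalars is
\begin{equation}
-\pi\sum_{e,e'}K(v^e,v^{e'})\int_Pn_\lambda I_\lambda^e(P)\,\rho^{e'}(-P).
\end{equation}
Consider the amputated connected function of $X_e(p_1)X_e^\dagger(p_2)X_{e'}(p_3)X_{e'}^\dagger(p_4)$, with $P=p_1+p_2$. It contains a nonzero multiple of
\[
K(v^e,v^{e'})\;n\cdot(p_1-p_2+p_3-p_4),
\]
which has no limit. \QED

As an example, take the cyclic quiver $1\to2\to3\to1$ with $m$ arrows on each side. Then $\mathcal V$ is spanned by $v^{12}$ and $v^{23}$, and
\begin{equation}
K(v^{12},v^{23})=m\,\frac{k_1+k_2+k_3}{k_1k_2k_3}.
\end{equation}
Its connected matter functions have a commutative limit exactly when the levels add up to zero.

\section{ABJ(M) 1-loop functions}

\subsection{All functions in the commutative limit $\theta^{\mu\nu}\to0$}

ABJ(M) theory is the $\cN=2$ quiver with two nodes, levels $k_1=-k_2=\kappa$, two arrows in each direction and a quartic $\mathcal W$ \cite{ABJM,ABJ,BKKS}. The passage to the SU(4)-invariant action uses only associativity and cyclicity of the trace, so it holds for Moyal products. We write $X_A$, $X^A=X_A^\dagger$ for the four scalars and $\cA,\hat\cA$ for the Hermitian gauge fields. The matter fields of \cite{MTY1,MTY2} are ours multiplied by $(2\pi/\kappa)^{1/2}$.

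Here $K=0$, so only $\Gamma_E$ remains in (\ref{main}). We have $\tr H_1\simeq\tr H_2\simeq\tr X_AX^A$. The vector $(\tr j_1,\tr j_2)$ lies in $\mathcal V$, which is spanned by $(1,1)$, so the currents cancel between the two nodes in (\ref{GE}). The commutator term of $\tr F$ is $O(\theta)$. Therefore
\begin{equation}\label{ABJMterm}
\Gamma_\theta=\Gamma_0+\frac i{4\kappa}\int_P\epsilon_{\lambda\mu\nu}\frac{\tP_\lambda}{|\tP|}P_\mu\,\big(\tr\cA_\nu-\tr\hat\cA_\nu\big)(P)\;\tr(X_AX^A)(-P)+O(\theta).
\end{equation}
The overall sign of the new term depends on the orientation chosen in (\ref{action}). The term contributes only to $\langle XXA\rangle$ and $\langle XX\hat A\rangle$. It is nonzero whenever $\tP\neq0$, because $n$ is a unit vector orthogonal to $P$, and it changes sign with $\theta$. This proves (D). \QED

By (\ref{xi}), the new term is removed by shifting both gauge fields by the same multiple of the identity. By section 7.2 it does not affect connected matter functions.

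The error $O(\theta)$ cannot be improved. The function $\langle A\hat A\rangle$ receives only scalar and fermion loops. By section 5.1 their sum is the mixed part of the full trace of $-\frac14\ell^{-2}F_\lambda\ell^{-2}F_\lambda$. It is a nonzero multiple of
\begin{equation}
\int_\ell\frac{e^{i\ell\tP}}{\ell^2(\ell+P)^2}=\frac1{8\pi}\int_0^1ds\,\frac{e^{-|P||\tP|\sqrt{s(1-s)}}}{|P|\sqrt{s(1-s)}}=\frac1{8|P|}-\frac{|\tP|}{8\pi}+O(\theta^2).
\end{equation}

\subsection{Scalar-scalar-gauge 3-point function: $\langle XXA\rangle$}

Eq.~(\ref{ABJMterm}) holds in particular for $N_1=N_2=1$, where it disagrees with section 11 of \cite{MTY1}. We have not traced the difference to a particular line of that computation. To allow a direct comparison, we list the contribution of each diagram.

As a unit we take the part linear in the gauge fields of
\begin{equation}
\mathcal U=\Tr_gh_\lambda\ad F_\lambda\,\Omega\simeq\frac i{2\kappa}\int_Pn_\lambda\,(\tr F_{1\lambda}-\tr F_{2\lambda})(P)\;\tr(X_AX^A)(-P).
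\end{equation}
On the fields $X_A$, the flavour trace of $\Phi\Phi^t$ is $\frac{2\pi}\kappa(R(H_2)-L(H_1))$. Including the conjugate fields, this gives $\Tr_sh_\lambda F_\lambda\Phi\Phi^t\simeq\mathcal U$. The singular diagrams are then as follows.
\begin{itemize}
\item The gauge bubble, with a three-gauge vertex and a two-scalar-two-gauge vertex, gives $+\frac12\,\mathcal U$ by (\ref{gauge}).
\item The gauge--scalar bubbles on the two scalar legs together give $(2-2+1)\,\mathcal U=+\mathcal U$ by (\ref{ax}).
\item The fermion bubble gives $-2\,\mathcal U$ by (\ref{ferm}), since $M=Z+2\Phi\Phi^t$ and $Z$ drops out.
\end{itemize}
The sum is $-\frac12\,\mathcal U$, which is (\ref{ABJMterm}). The size of the fermion bubble can also be read from the Yukawa terms in section 2 of \cite{MTY2}, whose flavour trace is $4-2=2$. Since $\frac32\pm2\neq0$, the absence of a limit does not depend on the sign convention for those terms.

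\section{Discussions}

Table 1 collects the behaviour of the 1-loop 1PI functions.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Theory & Size as $\theta\to0$ & Limit of $\Gamma_\theta-\Gamma_E$\\
\hline
$\cN=1$ & poles $1/|\tP|$ can occur & not in general\\
$\cN=2$, chiral & bounded & does not exist\\
$\cN=2$, non-chiral & bounded & $\Gamma_0$, error $O(\theta)$\\
$\cN\ge3$, including ABJ(M) & bounded & $\Gamma_0$, error $O(\theta)$\\
\hline
\end{tabular}
\caption{The commutative limit at one loop in the Landau gauge.}
\end{table}

\begin{itemize}
\item The coefficient in (\ref{ABJMterm}) passes two internal checks. First, the non-covariant terms of (\ref{gauge}) and (\ref{ax}) combine into the field strength only if the gauge bubble has the weight $\frac12$. Second, the terms with $iF$, $j^\phi$ and $j^\psi$ in (\ref{bos}) and (\ref{ffss}) come from different diagrams. All three have the coefficient $\frac i2$, and so assemble into the field equation.
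\item Cancellation of the linear divergences, which is what \cite{Asano,BL} examine, does not decide whether the limit exists. The terms of degree $-3$ vanish by symmetric integration in the ordinary theory, but they leave the factor $\tP/|\tP|$ in the NC theory.
\item The matrix $K_{ab}$ also governs the mixed anomalies of four-dimensional quivers, whose non-planar origin on Moyal space was studied in \cite{IK,ALT}. The term $\Gamma_K$ is gauge invariant up to $O(\theta)$, because $n\cdot P=0$. Its effect in three dimensions is to obstruct the commutative limit.
\item All our statements concern one loop. Logarithms are absent at this order in every theory. Whether they cancel at higher orders when the ordinary beta functions vanish, a question also raised in \cite{MTY2}, is not decided here.
\end{itemize}

\section{Conclusions}

We have determined, up to $O(\theta)$, how every 1-loop 1PI function of a NC quiver Chern--Simons-matter theory differs from its ordinary counterpart. The amount of supersymmetry that guarantees the absence of 1-loop NC IR divergences is exactly $\cN=2$. Up to the explicit redefinition $\Gamma_E$, an $\cN=2$ theory has a commutative limit if and only if its quiver is non-chiral, which is automatic for $\cN\ge3$. For ABJ(M) theory of any ranks, the 1-loop flow to the ordinary theory holds with the sharp error $O(\theta)$ after this redefinition. Without it, the flow fails precisely for the scalar-scalar-gauge vertices.

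\end{document}
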